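\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{exam}[thm]{Example}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\setlist[enumerate,2]{label=\textup{(\alph*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\pv}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
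\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}

\title{On Anderson Self-Dual Modules over $H\underline{\mathbb Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kong, Krause, Liu, Shi, and Xu determined the finite groups and the representation shifts for which $H\uZ$ is Anderson self-dual. We extend their classification from $H\uZ$ to its modules. For every finite group we find all self-dual forms of $\uZ$. We then determine all groups and shifts that admit a self-dual module of rank one, and all that admit one of odd rank. Their condition $|V^C|=-2$ becomes $|V^C|=\pm2$ for forms and $|V^C|\equiv2\pmod 4$ in rank one.

In particular, the self-duality of $H\Z$ has an $H\uZ$-linear refinement for every group of odd order, whereas any self-dual module of odd rank forces the Sylow $2$-subgroups to be cyclic or dihedral. In arbitrary rank, we show that $2$-hyperelementary subgroups detect whether a unimodular lattice extends to a self-dual module.
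\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classifications of groups and shifts}

The universal coefficient theorem reflects the fact that $H\Z$ is its own Anderson dual \cite{And69}. Let $G$ be a finite group and let $I=I^G_\Z$ denote equivariant Anderson duality. Kong, Krause, Liu, Shi, and Xu \cite[Theorems~A and~C]{KKLSX} proved that, for $V\in RO(G)$,
\begin{equation}\label{eq:known}
\Sigma^VI(H\uZ)\simeq H\uZ
\quad\Longleftrightarrow\quad
|V|=0\ \text{ and }\ |V^C|=-2\ \text{ for every }C.
\end{equation}
Here and below, ``every $C$'' means every nontrivial cyclic subgroup of prime-power order. They call $G$ \emph{Anderson-dualizing} if such a $V$ exists. They show that this happens exactly when the odd Sylow subgroups are cyclic, the Sylow $2$-subgroups are cyclic or dihedral, and each $N_G(C)$ acts on $C$ through $\{\pm1\}$. (The group $C_2\times C_2$ counts as dihedral.) Earlier cases are due to Ricka \cite{Ric16} and Zeng \cite{Zen18}, and Hogle, May, and Zou \cite{HMZ} treat coefficients in finite fields. The Sylow conditions had appeared in the homological algebra of cohomological Mackey functors \cite{BSW17}.

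The spectrum $H\uZ$ is only one of many $H\uZ$-modules with underlying spectrum $H\Z$, and \cite[Question~1.8]{KKLSX} asks which other modules are self-dual when $G$ is Anderson-dualizing. We study this problem for all finite groups.

\begin{df}
An $H\uZ$-module $X$ is \emph{coherent} if $\bigoplus_n\pi_n^HX$ is finitely generated for all $H\leq G$. Its \emph{rank} is the total dimension of $\pi_*^eX\otimes\Q$. A \emph{self-dual module with shift $V$} is a coherent module $X$ with $\Sigma^VIX\simeq X$ as $H\uZ$-modules. A module of rank one is \emph{normalized} if $\pi_0^eX\otimes\Q$ is the trivial representation $\Q$.
\end{df}

If $X$ has shift $V$, then $\Sigma^UX$ has shift $V+2U$. Every module of rank one has a normalized suspension, so nothing is lost by normalizing.

The simplest normalized modules are the spectra $HM$ with $M$ a \emph{form of $\uZ$}, that is, a cohomological Mackey functor all of whose values are infinite cyclic. We call $M$ self-dual if $HM$ is. For cyclic $p$-groups every form is self-dual by work of Zeng \cite{Zen18}.

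\begin{thmx}[Groups with self-dual modules]\label{thm:groups}
Let $G$ be a finite group.
\begin{enumerate}
\item $G$ has a self-dual form of $\uZ$ if and only if the following hold.
\begin{enumerate}
\item The Sylow $2$-subgroups are cyclic or dihedral.
\item $[N_G(C):C_G(C)]\leq2$ for all subgroups $C$ of odd prime order.
\item For odd $p$, a noncyclic Sylow $p$-subgroup $P$ is abelian of rank two, and its $p+1$ subgroups of order $p$ can be divided into two $N_G(P)$-invariant sets of equal size.
\end{enumerate}
\item $G$ has a self-dual module of rank one if and only if \textup{(a)} holds and $4\nmid[N_G(C):C_G(C)]$ for all subgroups $C$ of odd prime order. Equivalently, every $2$-hyperelementary subgroup of $G$ is Anderson-dualizing.
\item $G$ has a self-dual module of odd rank if and only if \textup{(a)} holds.
\end{enumerate}
\end{thmx}

A group is \emph{$2$-hyperelementary} if it has a normal cyclic subgroup of odd order and $2$-power index. In even rank there is no restriction, because $H\uZ\vee\Sigma^VI(H\uZ)$ is self-dual for any $G$ and $V$.

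Thus the conditions of \cite{KKLSX} play different roles. The condition at $2$ cannot be removed by changing the module, as long as the rank stays odd. The conditions at odd primes can be, and part (2) includes every group of odd order. Each step enlarges the class of groups, as $C_3\times C_3$, $C_3\times C_3\times C_3$, and $S_5$ show.

To describe the shifts, attach to $V\in RO(G)$ the form $M_V\subseteq\uZ$ with $M_V(G/H)=n_H\Z$, where $n_H$ is defined as follows. Put $n_e=1$. For a $p$-subgroup $P\neq e$, put
\begin{equation}\label{eq:MV}
n_P=\begin{cases}\max_Kn_K&\text{if }|V^P|\leq0,\\ p\cdot\min_Kn_K&\text{if }|V^P|>0,\end{cases}
\end{equation}
where $K$ runs over the maximal subgroups of $P$. In general, $n_H$ is the product over all primes $p$ of $n_P$, for $P$ a Sylow $p$-subgroup of $H$.

\begin{thmx}[Shifts of self-dual modules]\label{thm:shifts}
Let $G$ be a finite group and $V\in RO(G)$.
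\begin{enumerate}
\item A form $M$ of $\uZ$ is self-dual with shift $V$ if and only if
\[
|V|=0,\qquad |V^C|=\pm2\ \text{ for every }C,\qquad M\cong M_V.
\]
\item There is a normalized self-dual module of rank one with shift $V$ if and only if
\[
|V|=0,\qquad |V^C|\equiv2\pmod4\ \text{ for every }C.
\]
The module can then be chosen to have underlying spectrum $H\Z$.
\item There is a self-dual module of odd rank with shift $V$ if and only if the Sylow $2$-subgroups are cyclic or dihedral and, for each $2$-subgroup $P$ including $e$, the integer $|V^P|$ is even exactly when $P$ is cyclic.
\end{enumerate}
\end{thmx}

The case $M=\uZ$ of part (1) is \eqref{eq:known}. Our proof of part (1) does not use that case.

\subsection{Lattices of arbitrary rank}

The existence statement in Theorem~\ref{thm:shifts}(2) comes from a result valid in every rank. Let $V$ have dimension zero and be \emph{oriented}, meaning that its determinant character is trivial. Let $(L,b)$ be a $\Z G$-lattice with an invariant unimodular symmetric form. We say that $(L,b)$ \emph{extends with shift $V$} if it underlies a coherent module with a symmetric self-duality of shift $V$. Symmetry is defined in Section~\ref{sec:detection}.

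\begin{thmx}[Hyperelementary detection]\label{thm:detection}
The form $(L,b)$ extends with shift $V$ if and only if, for every $2$-hyperelementary subgroup $K$, its restriction to $K$ extends with shift $V|_K$.
\end{thmx}

Our basic tool is a family of modules $\Z\pv f$, indexed by integer functions $f$ on the nontrivial subgroups, with $\Z\pv0=H\uZ$ and
\[
I(\Z\pv f)\simeq\Z\pv{1-f}
\]
for every finite group. The construction is modeled on intersection complexes \cite{GM83,BBD82}, and the torsion obstruction to self-duality is analogous to that of Goresky and Siegel \cite{GS83}. Truncation by the connectivity of geometric fixed points is familiar from the slice filtration \cite{HY18,Wil17}. The realization of dimension functions through Bauer's theorem follows the method of \cite{KKLSX}.

\subsection{Outline of Paper}

Section~\ref{sec:extensions} constructs the modules $\Z\pv f$ and gives a criterion for self-duality. Section~\ref{sec:dimension} collects what we need about dimension functions. In Section~\ref{sec:forms} we prove part (1) of Theorems~\ref{thm:groups} and~\ref{thm:shifts}. Section~\ref{sec:detection} proves Theorem~\ref{thm:detection} by algebraic surgery and Dress induction. Parts (2) and (3) of the two classifications are proved in Sections~\ref{sec:rankone} and~\ref{sec:odd}.

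\subsection{Further Questions}

We list the self-dual objects themselves only among the forms of $\uZ$. For other modules we determine the groups and shifts, so \cite[Question~1.8]{KKLSX} is not answered in full. Theorem~\ref{thm:detection} reduces the existence problem for a given lattice to the following question.

\begin{quest}
For a $2$-hyperelementary group, which numerical invariants of $(L,b)$ decide whether it extends with a given shift?
\end{quest}

\section{Extensions of Borel modules}\label{sec:extensions}

In this section we extend complexes with $G$-action to $H\uZ$-modules and compute the Anderson duals of the extensions.

We write $v(H)=|V^H|$. For a spectrum $E$, the notation $E\geq n$ or $E\leq n$ gives the range in which its homotopy may be nonzero, and $\hom$ denotes a mapping spectrum. We use the standard facts that $I$ commutes with restriction, induction, and fixed points, and that $IX\simeq F_{H\uZ}(X,I(H\uZ))$ for a module $X$. In particular, $I$ is an involution on the $\infty$-category $\cD$ of coherent modules. Let $uX$ be the underlying complex of $X$ with its $G$-action. Then $u$ maps $\cD$ to $\cE=\operatorname{Fun}(BG,\operatorname{Perf}\Z)$.

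For $H\neq e$, let $\cP$ be the family of proper subgroups of $H$, and put
\[
\Phi^HX=(\widetilde E\cP\wedge X)^H,\qquad
\Psi^HX=F(\widetilde E\cP,X)^H,\qquad
t^HX=\Phi^HF(E\cP_+,X).
\]
There are cofiber sequences
\begin{gather}
(E\cP_+\wedge X)^H\to X^H\to\Phi^HX,\qquad
\Psi^HX\to X^H\to F(E\cP_+,X)^H,\label{eq:sep}\\
\Psi^HX\to\Phi^HX\to t^HX,\qquad
(E\cP_+\wedge X)^H\to F(E\cP_+,X)^H\to t^HX.\label{eq:tate}
\end{gather}
The spectra $\Phi^HX$, $\Psi^HX$, and $t^HX$ are modules over the connective ring $\Phi^HH\uZ$, whose $\pi_0$ is the quotient of $\Z$ by the indices of proper subgroups. So they vanish unless $H$ is a $p$-group, and then their homotopy groups are $\F_p$-vector spaces.

\begin{df}
For a module $X$ and $H\neq e$, let
\[
A_H(X)=\{n\in\Z\mid\Phi^HX\geq n\text{ and }\Psi^HX\leq n-2\}.
\]
This is an interval, possibly empty or infinite. A \emph{perversity} is a conjugation-invariant integer function on the nontrivial subgroups of $G$.
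\end{df}

\begin{lem}\label{lem:interval}\leavevmode
\begin{enumerate}
\item Let $n\in A_H(X)$. Then $\Phi^HX=\tau_{\geq n}t^HX$. Moreover, $n+1\in A_H(X)$ if and only if $\pi_nt^HX=0$, and $n-1\in A_H(X)$ if and only if $\pi_{n-1}t^HX=0$.
\item $A_H(\Sigma^VX)=v(H)+A_H(X)$.
\item If $X$ is coherent, then $A_H(IX)=1-A_H(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the first sequence in \eqref{eq:tate}, and (2) from $\widetilde E\cP\wedge S^{\pm V}\simeq\widetilde E\cP\wedge S^{\pm v(H)}$. For (3), adjunction gives $\Psi^HIX\simeq I_\Z\Phi^HX$. Since the homotopy groups are torsion, $\Phi^HX\geq n$ if and only if $\Psi^HIX\leq-n-1$. Applying this to $IX$ shows that $\Phi^HIX\geq1-n$ if and only if $\Psi^HX\leq n-2$.
\end{proof}

\begin{lem}\label{lem:maps}
Let $f$ be a perversity and $d\in\Z$. Suppose that modules $X$ and $Y$ satisfy $\Phi^HX\geq f(H)$ and $\Psi^HY\leq f(H)+d$ for all $H\neq e$. Then the fiber of $\hom(X,Y)\to\hom(uX,uY)$ is $\leq d$.
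\end{lem}

\begin{proof}
The fiber is $\hom(\widetilde EG\wedge X,Y)$. The bar resolution writes it as a limit of spectra $F(X',Y)^G$ with $X'=H\uZ^{\wedge k}\wedge\widetilde EG\wedge X$. Limits preserve the condition $\leq d$, so it is enough to treat $Z=F(X',Y)$. We have $Z^e=0$. For $H\neq e$, taking $H$-fixed points identifies $\widetilde E\cP$-local $H$-spectra with spectra, so
\[
\Psi^HZ\simeq F(\Phi^HX',\Psi^HY)\leq d.
\]
The second sequence in \eqref{eq:sep} now gives $Z^H\leq d$ by induction on $H$.
\end{proof}

\begin{prop}\label{prop:extension}
For $B\in\cE$ and a perversity $f$, there is a module $B\pv f$ with underlying object $B$ such that $f(H)\in A_H(B\pv f)$ for all $H\neq e$. It is coherent and unique up to equivalence, and $u$ induces an equivalence of spaces
\[
\Map(B\pv f,B'\pv f)\simeq\Map(B,B').
\]
\end{prop}

\begin{proof}
The last statement is Lemma~\ref{lem:maps} with $d=-2$, and it implies uniqueness.

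For existence, let $X_0$ be the cofree module on $B$. Then $uX_0=B$, and $\Psi^HX_0=0$ for $H\neq e$. By \cite[Proposition~1.4.4.11]{HA}, the modules
\[
\Sigma^nG_+\wedge H\uZ\quad(n\in\Z),\qquad
\Sigma^{f(H)}(G_+\wedge_H\widetilde E\cP)\wedge H\uZ\quad(H\neq e)
\]
generate the connective part of a $t$-structure under colimits and extensions. Let $X\to X_0\to Y$ be the truncation sequence, with $X$ connective. The generators satisfy $\Phi^H\geq f(H)$ for all $H\neq e$, and hence so does $X$. Since $Y$ is right orthogonal to the connective part, $Y^e=0$ and $\Psi^HY\leq f(H)-1$. Therefore $uX=B$ and $\Psi^HX=\Sigma^{-1}\Psi^HY\leq f(H)-2$.

We check coherence by induction on $H$. The space $E\cP$ has a model with finitely many cells in each dimension. So $(E\cP_+\wedge X)^H$ is bounded below, $F(E\cP_+,X)^H$ is bounded above, and both have finitely generated homotopy in each degree. The same finiteness holds for $t^HX$ by \eqref{eq:tate}, and thus for its truncation $\Phi^HX$. By \eqref{eq:sep}, $X^H$ is bounded and has finitely generated homotopy.
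\end{proof}

Write $\Z\in\cE$ for the trivial module. For oriented $V$ with $|V|=0$, Lemma~\ref{lem:interval} and uniqueness give
\begin{equation}\label{eq:formulas}
I(\Z\pv f)\simeq\Z\pv{1-f},\qquad\Sigma^V\Z\pv f\simeq\Z\pv{f+v}.
\end{equation}

\begin{cor}\label{cor:criterion}
Let $X$ be coherent with $uX\simeq\Z$, and let $V$ be oriented with $|V|=0$. Suppose that $A_P(X)$ meets $v(P)+1-A_P(X)$ for every prime-power subgroup $P\neq e$. Then $X$ is self-dual with shift $V$, and $u$ identifies $\Map(X,\Sigma^VIX)$ with the discrete set $\Z$.
\end{cor}

\begin{proof}
Choose a perversity with $f(P)$ in the intersection. Both $X$ and $\Sigma^VIX$ are then $\Z\pv f$.
\end{proof}

\section{Dimension functions}\label{sec:dimension}

In this section we derive the group-theoretic consequences of the conditions in Theorem~\ref{thm:shifts}. Suppose that $P/N\cong C_p\times C_p$, with intermediate subgroups $K_0,\dots,K_p$. Borel's formula reads
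\begin{equation}\label{eq:borel}
v(N)+p\,v(P)=\sum_iv(K_i).
\end{equation}
Next let $D$ be a dihedral $2$-group with a chosen cyclic subgroup $R$ of index two, and let $s,t$ represent the two conjugacy classes in $D\setminus R$. If $|V|=0$, then the character of $V$ takes the value $2v(s)$ at $s$, where $v(s)=v(\langle s\rangle)$. Averaging over $D$ gives
\begin{equation}\label{eq:dihedral}
v(D)=\tfrac12\bigl(v(R)+v(s)+v(t)\bigr).
\end{equation}
Finally, the determinant of $g$ on $V$ is $(-1)^{|V|-v(\langle g\rangle)}$. So $V$ is oriented if $v$ is even on all cyclic $2$-subgroups, including $e$.

\begin{lem}\label{lem:two}
The Sylow $2$-subgroups of $G$ are cyclic or dihedral under either of the following hypotheses.
\begin{enumerate}
\item $v$ is even on cyclic $2$-subgroups and odd on Klein four subgroups, and $G$ has no subgroup $Q_8$.
\item $|V|=0$ and $v(C)\equiv2\pmod4$ for every $C$.
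\end{enumerate}
In case \textup{(2)}, $v$ is odd on all dihedral $2$-subgroups.
\end{lem}

\begin{proof}
For (1), it is enough to exclude $C_2\times C_2\times C_2$ and $C_4\times C_2$, by \cite[Lemma~6.1]{BSW17}. In either group choose $N$ of order two with quotient $C_2\times C_2$. An odd number of the $K_i$ are Klein four groups, and the others are cyclic. The two sides of \eqref{eq:borel} then have different parity.

In case (2), the last assertion follows from \eqref{eq:dihedral}. If $Z$ is the center of a subgroup $Q_8$, then $4$ divides $|V|-v(Z)$, because the faithful irreducible real representation of $Q_8$ has dimension four. So there is no such subgroup, and (1) applies.
\end{proof}

\begin{lem}\label{lem:oddp}
Suppose that $|V|=0$ and $v(C)=\pm2$ for every $C$. For odd $p$, every noncyclic $p$-subgroup $P$ is abelian of rank two and satisfies $v(P)=0$.
\end{lem}

\begin{proof}
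The function $w=v/2$ is integral on subgroups of odd order. First let $P$ be abelian of rank two. We use induction on $|P|$ and apply \eqref{eq:borel} with $N=P^p$, the subgroup of $p$th powers:
\[
p\,w(P)=\sum_iw(K_i)-w(N).
\]
If $N$ is noncyclic, all terms on the right vanish. Otherwise exactly $p+1$ of the $p+2$ groups on the right are nontrivial and cyclic, and the remaining term vanishes. Then $p\,w(P)$ is even and has absolute value at most $p+1$, so $w(P)=0$.

If $P\cong C_p\times C_p\times C_p$ and $|N|=p$, then \eqref{eq:borel} gives $w(N)=-p\,w(P)$. This is impossible, so abelian $p$-subgroups have rank at most two.

Finally, suppose that $P$ is a minimal nonabelian $p$-subgroup. Its commutator subgroup $P'$ is central of order $p$. Since Dedekind groups of odd order are abelian, $P$ has a nonnormal cyclic subgroup $C$, which we take to be minimal. Then $N=C^p$ is normal, and $CP'=C\times P'$ is normal and abelian of rank two. The maximal subgroups of $CP'$ are $NP'$ and the $p$ conjugates of $C$. Hence $w(N)=w(NP')+p\,w(C)$. This is impossible, because $|w(N)|$ and $|w(NP')|$ are at most $1$.
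\end{proof}

\begin{lem}\label{lem:automizer}
If $|V|=0$ and $C$ has prime order, then $[N_G(C):C_G(C)]$ divides $v(C)$.
\end{lem}

\begin{proof}
The total multiplicity of the nontrivial complex characters of $C$ in $V$ is $-v(C)$. The group $N_G(C)/C_G(C)$ permutes these characters freely and preserves their multiplicities.
\end{proof}

\section{Classification of self-dual forms of $\uZ$}\label{sec:forms}

In this section we prove part (1) of Theorems~\ref{thm:shifts} and~\ref{thm:groups}, in that order.

Restriction to $e$ embeds any form $M$ in $\uZ$, with $M(G/H)=n_H\Z$ and $n_e=1$. The conditions on the positive integers $n_H$ are conjugation invariance and $n_K\mid n_H\mid[H:K]n_K$ for $K\leq H$. They imply that the $p$-part of $n_H$ is $n_P$, for $P$ a Sylow $p$-subgroup of $H$. For a $p$-subgroup $P$, put
\[
h(P)=2\log_pn_P-\log_p|P|.
\]
In this way forms correspond to the conjugation-invariant functions $h$ on prime-power subgroups with $h(e)=0$ and $h(P)-h(K)=\pm1$ whenever $K$ is maximal in $P$. The sign is $-1$ if the restriction from $P$ to $K$ is an isomorphism, and $+1$ if the transfer is. The dual form $M^*$, with $I(HM)=HM^*$, corresponds to $-h$.

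In these terms, the rule \eqref{eq:MV} is
\begin{equation}\label{eq:rule}
h(P)=\begin{cases}\max_Kh(K)-1&\text{if }v(P)\leq0,\\ \min_Kh(K)+1&\text{if }v(P)>0.\end{cases}
\end{equation}
It does define a form. Indeed, two distinct maximal subgroups of $P$ share a maximal subgroup, so by induction their values of $h$ differ by $0$ or $\pm2$.

For a $p$-subgroup $P$ with Frattini subgroup $N$ and $P/N\cong C_p\times C_p$, we call the numbers $h(K_i)-h(N)$ the \emph{signs of $P$}. If both signs occur, then $h(P)=h(N)$.

\begin{lem}\label{lem:forms}
Let $M$ be a form, let $P\neq e$ be a $p$-subgroup, and put $A_P=A_P(HM)$.
\begin{enumerate}
\item $0\in A_P$ if and only if $h(P)=\max_Kh(K)-1$, and $1\in A_P$ if and only if $h(P)=\min_Kh(K)+1$. At least one of these holds.
\item If $P$ is cyclic, then $A_P=\{-1,0\}$ or $A_P=\{1,2\}$.
\item Let $N$ be the Frattini subgroup of $P$. If the restriction from $P$ to $N$ is an isomorphism, then $-1\in A_P$. If the transfer is, then $2\in A_P$.
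\end{enumerate}
\end{lem}

\begin{proof}
The spectrum $\Phi^PHM$ is connective, and its $\pi_0$ is the cokernel of the transfers from maximal subgroups. By \eqref{eq:sep}, $\Psi^PHM\leq-1$ and
\[
\pi_{-1}\Psi^PHM=\Bigl(\bigcap_Kn_K\Z\Bigr)\Big/n_P\Z,\qquad
\pi_{-2}\Psi^PHM=H^1_P(E\cP;M).
\]
All the $n_K$ are powers of $p$. So $0\in A_P$ exactly when some restriction to a maximal subgroup is onto, and $1\in A_P$ exactly when some transfer from one is onto. This proves (1).

For cyclic $P$ we have $t^PHM=H\Z^{tC_p}$, whose homotopy is nonzero exactly in even degrees. So (2) follows from (1) and Lemma~\ref{lem:interval}.

For (3), choose a model of $E\cP$ whose isotropy groups contain $N$. If the restriction is an isomorphism, then $M$ is constant on the subgroups between $N$ and $P$. Thus $\pi_{-2}\Psi^PHM=H^1(E\cP/P;\Z)$. This group is torsion-free and killed by $p$, so it vanishes, and $-1\in A_P$. The second assertion follows by passing to $M^*$.
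\end{proof}

\begin{lem}\label{lem:signs}
Suppose that $|V|=0$ and $v(C)=\pm2$ for every $C$, and let $M=M_V$. For every noncyclic prime-power subgroup $P$, the signs of $P$ sum to $v(P)$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:two} and~\ref{lem:oddp}, $P$ is either dihedral, or abelian of rank two and odd order. Put $w=v/2$. By \eqref{eq:rule}, $h(C)-h(C^p)=w(C)$ for every $C$. We use induction on $|P|$.

Let $p$ be odd, so that $N=P^p$ and $v(P)=0$. By induction both signs occur for each noncyclic $Q<P$, so $h(Q)=h(Q^p)$. There are three cases.
\begin{itemize}
\item If $N=e$, the signs are the $w(K_i)$. They sum to zero by \eqref{eq:borel}.
\item If $N$ is nontrivial and cyclic, exactly one maximal subgroup $K_0$ is noncyclic. It satisfies $K_0^p=N^p$, so its sign is $-w(N)$. The other signs are the $w(K_i)$, and \eqref{eq:borel} again gives sum zero.
\item If $N$ is noncyclic, the $K_i^p$ are the maximal subgroups of $N$, and $h(K_i)-h(N)=h(K_i^p)-h(N^p)$. So $P$ has the same signs as $N$.
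\end{itemize}

Now let $P$ be dihedral, with $R,s,t$ as in \eqref{eq:dihedral}. It suffices to show that the signs at $R$, $\langle N,s\rangle$, and $\langle N,t\rangle$ are $w(R)$, $w(s)$, and $w(t)$, and we prove this stronger statement inductively. It is clear at $R$, and also when $N=e$. Otherwise $K=\langle N,s\rangle$ is dihedral, and all elements of $K\setminus N$ are conjugate to $s$ in $P$. By induction its signs are $w(N),w(s),w(s)$. If they are equal, then $v(K)=3w(s)$, and \eqref{eq:rule} gives $h(K)-h(N)=w(s)$. If not, then $h(K)=h(N^2)$, so $h(K)-h(N)=-w(N)=w(s)$. The same argument applies to $t$.
\end{proof}

\begin{proof}[Proof of part \textup{(1)} of Theorem~\ref{thm:shifts}]
Suppose that $HM$ has shift $V$. The underlying equivalence gives $|V|=0$. By Lemma~\ref{lem:interval}, each interval $A_P$ is stable under $n\mapsto v(P)+1-n$. For cyclic $P$, Lemma~\ref{lem:forms}(2) then gives $v(P)=\pm2$. In general $A_P$ contains $0$ or $1$. By the symmetry, it contains $0$ if $v(P)\leq0$, and it contains $1$ if $v(P)>0$. By Lemma~\ref{lem:forms}(1), $h$ satisfies \eqref{eq:rule}, so $M\cong M_V$.

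Conversely, assume the three conditions. Then $V$ is oriented, and we verify the hypothesis of Corollary~\ref{cor:criterion}. If $P$ is cyclic, then $A_P=\{-1,0\}$ when $v(P)=-2$, and $A_P=\{1,2\}$ when $v(P)=2$. In both cases $A_P=v(P)+1-A_P$.

If $P$ is noncyclic, then $v(P)\in\{0,\pm1,\pm3\}$. When $|v(P)|\leq1$, both signs occur by Lemma~\ref{lem:signs}. Then $A_P$ contains $\{0,1\}$, which meets $\{v(P),v(P)+1\}$. When $v(P)=-3$, all three signs are $-1$, and \eqref{eq:rule} gives $h(P)=h(N)-2$. By Lemma~\ref{lem:forms}(3), $A_P$ contains $-1=(v(P)+1)/2$. Likewise, when $v(P)=3$, it contains $2=(v(P)+1)/2$.
\end{proof}

To construct shifts we use Bauer's theorem \cite[Theorem~1.3]{Bau89}; see also \cite[Theorem~5.1]{RY18}. It says that a conjugation-invariant integer function $v$ on the prime-power subgroups comes from an element of $RO(G)$ if the following two conditions hold.
\begin{itemize}
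\item The function $v$ satisfies the Borel--Smith conditions on each Sylow subgroup. These hold for the dimension function of any virtual representation. For odd $p$ they consist of \eqref{eq:borel} and the constancy of $v$ modulo $2$.
\item If $K$ has index $p$ in a $p$-subgroup $H$, then the order of every automorphism of $H/K$ induced by $N_G(H)\cap N_G(K)$ divides $v(H)-v(K)$.
\end{itemize}

\begin{proof}[Proof of part \textup{(1)} of Theorem~\ref{thm:groups}]
Suppose that a self-dual form exists. Lemmas~\ref{lem:two}, \ref{lem:oddp}, and~\ref{lem:automizer} give (a), (b), and the first half of (c). The sign of $v$ divides the subgroups of order $p$ into two invariant sets, and these have equal size by \eqref{eq:borel}.

Conversely, assume (a)--(c). Put $v(e)=0$. On nontrivial $2$-subgroups, put $v=-2$ in the cyclic case and $v=-3$ in the dihedral case. On a Sylow $2$-subgroup this is the dimension function of $W-3$, where $W$ comes from an embedding in $SO(3)$. Bauer's second condition is vacuous for $p=2$.

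Let $P$ be a Sylow $p$-subgroup with $p$ odd, and put $\Gamma=N_G(P)/C_G(P)$. Since $P$ is abelian, $\Gamma$ has order prime to $p$, and it controls fusion in $P$ by Burnside's theorem. Let $\Omega\leq P$ be the subgroup of elements of order dividing $p$.

We claim that if $\gamma\in\Gamma$ preserves a section of $P$ of order $p$, then it acts on that section by $\pm1$. The power maps show that every $\langle\gamma\rangle$-composition factor of $P$ occurs in $\Omega$. By Maschke's theorem it occurs as a subgroup of $\Omega$, so the claim follows from (b). Consequently Bauer's second condition holds for any function with even values.

If $P$ is cyclic, put $v=-2$ on its nontrivial subgroups. Otherwise put $v=0$ on noncyclic subgroups, and put $v(C)=2w(C)$, where the $\Gamma$-invariant signs $w(C)$ are chosen by induction on $|C|$. On subgroups of order $p$, use (c) to choose signs with sum zero.

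Suppose that $w(N)$ has been chosen for a nontrivial cyclic $N\leq P^p$. Let $Q=\{x\in P\mid x^p\in N\}$. The maximal subgroups of $Q$ are $N\Omega$ and the $p$ cyclic subgroups $C$ with $C^p=N$. The stabilizer $\Gamma_N$ preserves the line $N\Omega/N$ in $Q/N\cong\F_p^2$. By Maschke's theorem and the claim, it acts diagonally with entries $\pm1$. So its orbits on these $p$ subgroups have size at most two, and there is a fixed point because $p$ is odd. It follows that there are invariant subsets of every size from $0$ to $p$. Choose invariant signs with $\sum_{C^p=N}w(C)=w(N)$, and transport them along the $\Gamma$-orbit of $N$.

These sum conditions are the relations \eqref{eq:borel} for cyclic $N$. For noncyclic $N$ all terms of \eqref{eq:borel} vanish. Bauer's theorem therefore realizes $v$ by some $V\in RO(G)$, and $M_V$ is self-dual.
\end{proof}

\begin{exam}
Let $G=C_p\times C_p$ with $p$ odd, and let $\lambda_0,\dots,\lambda_p$ be nontrivial rotation representations with distinct kernels. For any signs $\varepsilon_i$ with sum zero, $\sum\varepsilon_i\lambda_i$ is the shift of a self-dual form. For $G=A_6$, index the irreducible representations by dimension and put
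\[
V=\rho_{10}-\rho_8+\rho_5-\rho_5'-2.
\]
Then $v=2$ on one class of subgroups of order three, and $v(C)=-2$ for every other $C$. So $A_6$ has a self-dual form as well. Neither group is Anderson-dualizing.
\end{exam}

\section{Reduction to $2$-hyperelementary subgroups}\label{sec:detection}

In this section we prove Theorem~\ref{thm:detection}. Fix an oriented $V$ with $|V|=0$, put $\omega=\Sigma^VI(H\uZ)$, and identify $u\omega$ with $\Z$. The functors
\[
\cQ(X)=\hom(X\wedge_{H\uZ}X,\omega)^{hC_2},\qquad
\cQ'(B)=\hom(B\otimes B,\Z)^{hC_2}
\]
make $\cD$ and $\cE$ into Poincar\'e $\infty$-categories. The duality on $\cD$ is $\Sigma^VI$, and $u$ preserves duality. A \emph{symmetric self-duality} on $X$ is a point $q\in\Omega^\infty\cQ(X)$ whose adjoint $X\to\Sigma^VIX$ is an equivalence. In other words, $(X,q)$ is a Poincar\'e object. Let $\cK\subseteq\cD$ be the kernel of $u$.

We use two facts from $L$-theory; see \cite[Sections~2.4 and~4.4]{CDH}. The second goes back to Ranicki \cite{Ran80}.
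\begin{enumerate}[label=\textup{(L\arabic*)}]
\item If $u$ induces $\cD/\cK\simeq\cE$ and $\cQ'$ is the left Kan extension of $\cQ$ along $u^{\mathrm{op}}$, then there is an exact sequence $L_0(\cD)\to L_0(\cE)\to L_{-1}(\cK)$.
\item A surgery datum on a Poincar\'e object $(X,q)$ is a map $T\to X$ together with a nullhomotopy of $q|_T$. Surgery on it produces another Poincar\'e object, naturally in duality-preserving functors. Two Poincar\'e objects with the same class in $L_0$ differ by a surgery.
\end{enumerate}

\begin{lem}\label{lem:lift}
The hypothesis of \textup{(L1)} holds. A Poincar\'e object of $\cE$ lifts to $\cD$ if its class lies in the image of $L_0(\cD)$.
\end{lem}

\begin{proof}
For $B\in\cE$, the constant perversities give a tower $\cdots\to B\pv{n+1}\to B\pv n$ lying over the identity of $B$. If $Y$ is coherent, then each $\Psi^HY$ is bounded above. So Lemma~\ref{lem:maps} gives a constant $c$ such that the fiber of
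\[
\hom(B\pv n,Y)\longrightarrow\hom(B,uY)
\]
is $\leq c-n$. We also have $\Psi^H\Sigma^VI(B\pv n)\leq v(H)-n-1$, and homotopy fixed points preserve upper bounds. Hence the fiber of $\cQ(B\pv n)\to\cQ'(B)$ is $\leq\max v-2n-1$. Therefore
\[
\colim_n\hom(B\pv n,Y)\simeq\hom(B,uY),\qquad
\colim_n\cQ(B\pv n)\simeq\cQ'(B).
\]

The mapping spectra of $\cD/\cK$ are the filtered colimits of $\hom(X,Y')$ over the maps $Y\to Y'$ inverted by $u$. In the quotient, $X$ is equivalent to $(uX)\pv n$ for large $n$. So the first formula shows that $\cD/\cK\to\cE$ is fully faithful, and Proposition~\ref{prop:extension} shows that it is essentially surjective. The first formula also shows that the tower computes the left Kan extension at $B$, and the second identifies this with $\cQ'(B)$.

Now let $(X,q)$ be a Poincar\'e object of $\cD$. By the two estimates, every surgery datum $T\to uX$ lifts to a surgery datum $T\pv n\to X$ for large $n$. The last assertion follows from (L2).
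\end{proof}

\begin{lem}\label{lem:eight}
The group $L_{-1}(\cK)$ is killed by $8$.
\end{lem}

\begin{proof}
An element is represented by $T\in\cK$ with a nondegenerate $q\in\pi_0\Sigma\cQ(T)$. Since $T^e=0$, the groups $\pi_*^HT$ are killed by $|G|$. The Postnikov tower of $T$ is finite, so some positive integer kills its identity map. The spectrum $\hom(T,\Sigma^{V+1}IT)$ is bounded above, so a power of this integer kills $q$. Choose $k\geq1$ killing both $\mathrm{id}_T$ and $q$.

Write $k-1$ as a sum of four squares. Multiplication by the corresponding quaternion is a $4\times4$ integer matrix $\alpha$ with $\alpha^t\alpha=\alpha\alpha^t=k-1$. It acts on $T^{\oplus4}=T\otimes\Z^4$ as an equivalence, with inverse $-\alpha^t$. The form $q^{\oplus4}$ is the tensor product of $q$ with the standard form on $\Z^4$. By bilinearity of this product,
\[
\alpha^*(q^{\oplus4})=(k-1)\,q^{\oplus4}=-q^{\oplus4}.
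\]
Thus $4[T,q]=-4[T,q]$.
\end{proof}

Let $W(G)$ be the Witt ring of unimodular symmetric $\Z G$-lattices, in which the forms with an invariant Lagrangian are zero. Permutation lattices with their standard forms define a ring map from the Burnside ring to $W(G)$. Dress's induction theorem says that $W(G)_{(2)}$ is generated by classes induced from $2$-hyperelementary subgroups \cite{Dr75}. We need the following known refinement; compare \cite[Theorem~A]{HTW09}.

\begin{lem}\label{lem:dress}
There are an odd integer $m$ and a virtual $G$-set $\theta=\sum_Ka_K[G/K]$, with every $K$ $2$-hyperelementary, such that $\theta$ restricts to $m$ in the Burnside ring of each cyclic subgroup and maps to $m$ in $W(G)$.
\end{lem}

\begin{proof}
A subgroup $H$ is $2$-hyperelementary exactly when $O^2(H)$ is cyclic. By Dress's description of the idempotents \cite{Dr69}, the $2$-local Burnside ring contains an idempotent $\eta$ with mark $1$ at these subgroups and $0$ at all others. These subgroups form a family, so $\eta$ is a combination of the corresponding orbits. By Frobenius reciprocity, $1-\eta$ annihilates all classes induced from them. Hence $\eta=1$ in $W(G)_{(2)}$. Take $\theta=m\eta$ for a suitable odd $m$.
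\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detection}]
One direction follows by restriction. For the other, let $J\subseteq W(G)$ be the preimage, under $W(G)\to L_0(\cE)$, of the image of $L_0(\cD)$. By (L1) and Lemma~\ref{lem:eight}, $8[L,b]\in J$.

Let $(X,q)$ extend $\Res_K(L,b)$. Induction agrees with coinduction, which is lax symmetric monoidal. We therefore obtain a symmetric pairing
\[
\Ind X\wedge_{H\uZ}\Ind X\longrightarrow\Ind(X\wedge_{H\uZ}X)\longrightarrow\Ind\Res\omega\longrightarrow\omega,
\]
where the last map is the counit of induction. Its adjoint is the equivalence $\Ind X\simeq\Ind\Sigma^VIX\simeq\Sigma^VI\Ind X$, and its underlying form is $\Z[G/K]\otimes(L,b)$. By Lemma~\ref{lem:dress}, $m[L,b]=\theta\cdot[L,b]$ lies in $J$. Since $m$ is odd, $[L,b]\in J$. Lemma~\ref{lem:lift} completes the proof.
\end{proof}

\section{Modules of rank one}\label{sec:rankone}

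In this section we prove part (2) of Theorems~\ref{thm:shifts} and~\ref{thm:groups}. The obstruction comes from Tate cohomology. It is a coarse version of the torsion invariant of periodic maps studied by Conner and Raymond \cite{CR74}. Write $L(X)$ for the lattice $\pi_0^eX/\mathrm{torsion}$.

\begin{lem}\label{lem:square}
If $X$ is self-dual with shift $0$, then the order of $\widehat H^0(G;L(X))$ is a square.
\end{lem}

\begin{proof}
Put $L=L(X)$ and $M=\underline\pi_0X/\mathrm{torsion}$. The universal coefficient sequence gives $M\cong M^*$, where $M^*$ is the levelwise dual. Since $M$ is cohomological and torsion-free, restriction identifies $M(G/G)$ with a subgroup $R$ satisfying $\Nm L\subseteq R\subseteq L^G$. The transfer becomes the norm $\Nm\colon L\to R$.

Composition with the norm identifies $\Hom(\Nm L,\Z)$ with $(L^*)^G$. Under this identification, the image of the restriction for $M^*$ is $\Hom(R,\Z)$, which has index $[R:\Nm L]$. Hence $[L^G:R]=[R:\Nm L]$, and $[L^G:\Nm L]$ is a square.
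\end{proof}

To reach shift $0$ we use the spoke spectra that appear in \cite{HSW23} for groups of prime order. Let $G$ be cyclic, let $\lambda$ be a nontrivial two-dimensional rotation representation, and let $T$ be an orbit on its unit circle. Let $Y_\lambda$ be the fiber of $\Sigma^\infty T_+\to S^0$. Its underlying spectrum is a wedge of $|T|-1$ copies of $S^0$, with homology $J_\lambda=\ker(\Z[T]\to\Z)$.

\begin{lem}\label{lem:spoke}
If $X$ is self-dual with shift $V$, then $X\wedge Y_\lambda$ is self-dual with shift $V+\lambda-2$.
\end{lem}

\begin{proof}
The $|T|$ rays lying halfway between the points of $T$ form a subcomplex of $S^\lambda$ with suspension spectrum $\Sigma Y_\lambda$. Collapsing it gives the Pontryagin--Thom map $S^\lambda\to T_+\wedge S^\lambda$, which is the $\lambda$-suspension of the dual of $T_+\to S^0$. So the Spanier--Whitehead dual $Y_\lambda^\vee$ is $\Sigma^{2-\lambda}Y_\lambda$. Now use $I(X\wedge Y_\lambda)\simeq IX\wedge Y_\lambda^\vee$.
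\end{proof}

We record two more facts about a cyclic $p$-group. First, every even-valued function on its subgroups that vanishes at $e$ is the dimension function of an oriented virtual representation. Indeed, $2-\lambda$ has fixed dimension $0$ on the subgroups of $\ker\lambda$ and $2$ on all others. Second, $H\uZ=\Z\pv0$ by Lemma~\ref{lem:forms}. So by \eqref{eq:formulas}, a virtual representation with zero dimension function acts trivially on all modules; this is also a case of \cite[Theorem~D]{KKLSX}.

\begin{proof}[Proof of part \textup{(2)} of Theorem~\ref{thm:shifts}]
Let $X$ be normalized with shift $V$. The rational underlying equivalence shows that $|V|=0$ and that $V$ is oriented. So $v$ is even on cyclic subgroups. Suppose that $4\mid v(C)$ for some nontrivial cyclic $p$-subgroup $C$. Choose $C$ minimal and restrict to it.

Let $\lambda$ be a faithful rotation representation of $C$, and let $\mu$ be one with kernel $C^p$. By minimality, all fixed dimensions of $V'=V+\lambda+\mu-4$ are divisible by four. Choose an oriented $U$ such that $V'+2U$ has zero dimension function. By Lemma~\ref{lem:spoke}, $\Sigma^UX\wedge Y_\lambda\wedge Y_\mu$ is self-dual with shift $0$. Its lattice is $J_\lambda\otimes J_\mu$. Here $J_\lambda$ is the augmentation ideal of $\Z C$, and $J_\mu\cong\Z[\zeta_p]$. Dimension shifting gives
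\[
\widehat H^0(C;J_\lambda\otimes J_\mu)\cong\widehat H^{-1}(C;\Z[\zeta_p])\cong\Z[\zeta_p]/(\zeta_p-1)\cong\Z/p.
\]
This contradicts Lemma~\ref{lem:square}.

Conversely, assume the dimension conditions. Then $V$ is oriented. We show that $\Z$, with its standard form, extends with shift $V$. By Theorem~\ref{thm:detection} we may assume that $G$ is $2$-hyperelementary. Its odd Sylow subgroups are then cyclic, and its Sylow $2$-subgroups are cyclic or dihedral by Lemma~\ref{lem:two}. Put
\[
X=\Z\pv f,\qquad f=\lfloor v/2\rfloor+1.
\]

For a dihedral $2$-subgroup $D$, the integer $v(D)$ is odd, so $f(D)=v(D)+1-f(D)$. For a nontrivial cyclic $p$-subgroup $C$, the function $f$ is even on all nontrivial subgroups of $C$. So $X|_C\simeq\Sigma^UH\uZ$, where $U$ has dimension zero and dimension function $f$. Lemma~\ref{lem:forms} gives
\[
A_C(X)=f(C)+\{-1,0\}=\{v(C)/2,\ v(C)/2+1\}=v(C)+1-A_C(X).
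\]
Corollary~\ref{cor:criterion} now applies. It identifies the space of pairings $X\wedge_{H\uZ}X\to\omega$ with the discrete set of pairings on $\Z$, on which $C_2$ acts trivially. Hence the standard form lifts to a symmetric self-duality.
\end{proof}

\begin{proof}[Proof of part \textup{(2)} of Theorem~\ref{thm:groups}]
If a self-dual module of rank one exists, we may take it to be normalized. The Sylow and normalizer conditions then follow from Lemmas~\ref{lem:two} and~\ref{lem:automizer}.

Assume these conditions, and let $K\leq G$ be $2$-hyperelementary. Its odd Sylow subgroups are cyclic. Let $C\leq K$ be a nontrivial cyclic $p$-group. For odd $p$, the group $K$ acts on $C$ through a $2$-group of automorphisms. This group acts faithfully on the subgroup of order $p$, so it lies in $\{\pm1\}$. For $p=2$, every automorphism induced by $N_K(C)$ is induced by a Sylow $2$-subgroup of $N_K(C)$. That subgroup is cyclic or dihedral, so the automorphism is again $\pm1$. Hence $K$ is Anderson-dualizing by \cite[Theorem~A]{KKLSX}.

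Finally, suppose that each $2$-hyperelementary $K$ has a shift $V_K$ as in \eqref{eq:known}. With $\theta$ and $m$ as in Lemma~\ref{lem:dress}, put
\[
V=\sum_Ka_K\Ind_K^GV_K.
\]
Then $|V|=0$. By the double coset formula, $|(\Ind_K^GV_K)^C|$ is $-2$ times the number of nonfree $C$-orbits in $G/K$. Since $\theta$ restricts to $m$ fixed points over $C$, we get $v(C)=-2m\equiv2\pmod4$. Theorem~\ref{thm:shifts}(2) supplies the module.
\end{proof}

\section{Modules of odd rank}\label{sec:odd}

It remains to prove part (3) of both theorems. The next two lemmas give the obstructions.

\begin{lem}\label{lem:parity}
Let $P$ be a cyclic or dihedral $2$-group, and let $X$ be a self-dual module for $P$ with odd rank and shift $V$. Then $v(P)$ is even if and only if $P$ is cyclic.
\end{lem}

\begin{proof}
Let $V_0$ be a shift of $H\uZ$. By \eqref{eq:known} and \eqref{eq:dihedral}, $|V_0^P|$ is even exactly when $P$ is cyclic. Writing $X^\vee$ for the $H\uZ$-linear dual, we have $X\simeq\Sigma^{V-V_0}X^\vee$.

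By a theorem of Arnold, cohomological Mackey functors for $P$ have finite global dimension; see \cite[Theorem~1.7]{BSW17}. So $X$ is built in finitely many steps from suspensions of modules $HM$, with $M$ finitely generated and projective. In particular, $X$ is dualizable. Consider the exact symmetric monoidal functor
\[
\beta(X)=H\F_2\wedge_{\Phi^PH\uZ}\Phi^PX.
\]

We claim that the Euler characteristic of $\beta(X)$ is congruent to the rank of $X$ modulo $2$. It is enough to check this for $X=HM$ with $M$ as above. Then $M$ is the fixed-point functor of a summand $L$ of a permutation lattice. Since $P$ is a $2$-group, $L/2\cong\F_2[T]$ for a $P$-set $T$. The complex $\beta(HM)$ is the Brauer quotient $\F_2[T^P]$ in degree zero, and $|T^P|\equiv|T|\pmod2$. This proves the claim.

So $\beta(X)$ has nonzero Euler characteristic. On the other hand, $\beta(X)\simeq\Sigma^d\beta(X)^\vee$ with $d=v(P)-|V_0^P|$. Hence $d$ is even.
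\end{proof}

\begin{lem}\label{lem:quaternion}
The group $Q_8$ has no self-dual module of odd rank.
\end{lem}

\begin{proof}
Suppose that $X$ is one, with shift $V$. By Lemma~\ref{lem:parity}, $v$ is even on all cyclic subgroups. So $V$ is oriented, and after an integer suspension of $X$ we have $|V|=0$. The ranks of $\pi_n^eX$ and $\pi_{-n}^eX$ then agree. Thus $L=L(X)$ has odd rank, and it carries an invariant unimodular bilinear form $b$, which need not be symmetric.

Let $Z$ be the center, let $L^\pm$ be its eigenlattices, and write $[L:L^+\oplus L^-]=2^r$. The space $L^-\otimes\Q$ is a module $\mathbb H^k$ over the rational quaternions. So $4$ divides $\rk L^-$, and $\rk L^+$ is odd.

The restriction of $V$ to $Z$ is $4j(\sigma-1)$ for some $j$, where $\sigma$ is the sign representation. Hence $\Sigma^{2j(1-\sigma)}X|_Z$ has shift $0$ and lattice $L$. The norm identifies $L/(L^+\oplus L^-)$ with $\Nm L/2L^+$, so
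\[
|\widehat H^0(Z;L)|=2^{\rk L^+-r}.
\]
By Lemma~\ref{lem:square}, $r$ is odd.

The map $L\to(L^-)^*$ defined by $b$ is onto with kernel $L^+$. So the determinant of $b$ on $L^-$ is $\pm2^r$. On $\mathbb H^k$, however, $b$ differs from the standard invariant form by an $\mathbb H$-linear automorphism. The rational determinant of this automorphism is the square of its reduced norm, and the standard form has determinant $1$. So $r$ is even, a contradiction.
\end{proof}

\begin{proof}[Proof of part \textup{(3)} of Theorem~\ref{thm:shifts}]
Necessity follows from Lemmas~\ref{lem:parity}, \ref{lem:quaternion}, and~\ref{lem:two}(1).

Induction from a Sylow $2$-subgroup $P$ takes a module with shift $V|_P$ to one with shift $V$, and it multiplies the rank by an odd number. So for sufficiency we may assume that $G$ is a cyclic or dihedral $2$-group. We are free to change $V$ by elements of $2RO(G)$, and we first arrange that $|V|=0$.

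Let $G$ be cyclic, and let $V_0$ be a shift of $H\uZ$. Then $V-V_0$ is oriented of dimension zero. Modulo $2RO(G)$, it is therefore a sum of terms $\lambda-2$, with each $\lambda$ a nontrivial rotation representation. Smash $H\uZ$ with the corresponding $Y_\lambda$. The result has the required shift by Lemma~\ref{lem:spoke}. Its rank is the product of the odd numbers $[G:\ker\lambda]-1$.

Let $G$ be dihedral, with $R,s,t$ as in \eqref{eq:dihedral}. For $e\neq N<R$, that formula gives $v(\langle N,s\rangle)=v(N)/2+v(s)$. This is odd, so $v(N)\equiv2\pmod4$. Since $v(G)$ is odd, an even number of $v(R),v(s),v(t)$ are divisible by four. There is thus a character $\sigma\colon G\to\{\pm1\}$ that is nontrivial on exactly the corresponding subgroups among $R,\langle s\rangle,\langle t\rangle$. It is trivial on every $N<R$. So $V+2(\sigma-1)$ satisfies the conditions of Theorem~\ref{thm:shifts}(2), and is the shift of a module of rank one.
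\end{proof}

\begin{proof}[Proof of part \textup{(3)} of Theorem~\ref{thm:groups}]
Necessity is contained in Theorem~\ref{thm:shifts}(3). Conversely, assume that the Sylow $2$-subgroups are cyclic or dihedral. Put $v=-2$ on nontrivial cyclic $2$-subgroups, $v=-3$ on dihedral $2$-subgroups, and $v=0$ on prime-power subgroups of odd order. This function satisfies both of Bauer's conditions, so it comes from some $V\in RO(G)$. Theorem~\ref{thm:shifts}(3) applies to $V$.
\end{proof}

\end{document}
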